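\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\xset}{\mathcal{X}}
\newcommand{\ind}{\mathcal{I}}
\newcommand{\vhi}{\varphi}
\newcommand{\lam}{\lambda}
\newcommand{\brho}{\bar{\rho}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\inprod}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\Par}[1]{\left(#1\right)}
\newcommand{\Brack}[1]{\left[#1\right]}
\newcommand{\tvd}[2]{\norm{#1-#2}_{\mathrm{TV}}}

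\title{A Midpoint Proof for the Non-Euclidean Proximal Sampler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gopi, Lee, Liu, Shen, and Tian used the log-Laplace transform (LLT) to build a proximal sampler for general norms, and bounded the number of stochastic value queries it makes from a warm start. We give a short, elementary proof of their main theorem. Both the mixing of the Markov chain and the accuracy of the rejection sampler that implements it follow from one midpoint inequality for the tilted densities, together with Maurey's use of the Pr\'ekopa--Leindler inequality. The LLT is never differentiated, and no isoperimetric, Brascamp--Lieb, or log-Sobolev inequality is needed. The proof has small explicit constants and attains the improved mixing rate of Gu, Shi, and Tian.
\end{abstract}

\section{Introduction}\label{sec:intro}

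Many sampling problems come with regularity in a norm other than $\ell_2$. In private convex optimization over an $\ell_p$ ball, for instance, one samples from a density proportional to $\exp(-F-\mu r)$, where $F$ is an average of convex functions that are Lipschitz in $\ell_p$, and $r$ is a strongly convex regularizer. The cost of interest is the number of evaluations of the individual functions.

\paragraph{The proximal LLT sampler.} Gopi, Lee, Liu, Shen, and Tian \cite{GLLST} treated such problems by extending the proximal sampler of \cite{LST} to general norms. Starting from a function $\vhi$ that is $\eta$-smooth in the dual norm, they consider its LLT $\psi$ and the tilted densities $\pi_x$:
\begin{equation}\label{eq:llt}
\psi(x):=\log\int\exp\Par{\inprod xy-\vhi(y)}\dd y,\qquad
\pi_x(y):=\exp\Par{\inprod xy-\vhi(y)-\psi(x)}.
\end{equation}
The target is $\pi\propto\exp(-F-\eta\mu\psi)$ on a convex body. An outer loop runs the Gibbs sampler for the joint density $\pi(x)\pi_x(y)$, and an inner loop draws $x$ given $y$ by approximate rejection sampling. Their main theorem \cite[Theorem 1]{GLLST} says that, for suitably small $\eta$, this algorithm reaches total variation error $\delta$ from a $\beta$-warm start with $O(\frac1{\eta^2\mu^2}\log\frac\beta\delta)$ expected queries. Gu, Shi, and Tian \cite{GST} later reduced the length of the outer loop to $O(\frac1{\eta\mu}\log\frac\beta\delta)$.

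\paragraph{Our approach.} Both papers work with the geometry of the Hessian $\nabla^2\psi$. We use instead the midpoint gap
\begin{equation}\label{eq:gap}
B(x,x'):=\psi(x)+\psi(x')-2\psi\Par{\frac{x+x'}2}.
\end{equation}
The Cauchy--Schwarz inequality in the variable $y$ produces lower bounds on $B$. Such lower bounds are exactly the hypothesis of the Pr\'ekopa--Leindler inequality in the variable $x$. Composing these two steps gives the estimates needed for both loops.

\subsection{Our results}\label{ssec:results}

Suppose the individual functions are $G$-Lipschitz. Theorem~\ref{thm:main} shows that $T$ iterations of the algorithm of \cite{GLLST} give total variation error at most $\delta$, and query at most $4eT$ random functions in expectation, whenever
\[
T\ge\frac{\log(\beta/\delta)}{\log(1+\eta\mu)}\qquad\text{and}\qquad\frac1\eta\ge16G^2\log\frac{16T}\delta.
\]
This contains \cite[Theorem 1]{GLLST}, as well as its improvement to a linear dependence on $\frac1{\eta\mu}$ (Corollary~\ref{cor:main}). The algorithm and the rate are known; our contribution is the proof. Its only ingredient beyond elementary inequalities is the midpoint case of the Pr\'ekopa--Leindler inequality, whose short classical proof is included in Appendix~\ref{app:pl}.

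\subsection{Our techniques}\label{ssec:techniques}

An argument of Maurey \cite{Mau} shows that if $\nu e^{m\psi}$ is logconcave for a density $\nu$, then
\[
u(x)+v(x')\le B(x,x')\ \text{ for all }x,x'\quad\Longrightarrow\quad\E_\nu\Brack{e^{mu}}\,\E_\nu\Brack{e^{mv}}\le1.
\]
We use this implication once for each loop.

\paragraph{The outer loop.} One usually takes $v$ to be an infimal convolution, which requires regularity to expand. The key observation here is that every bounded function $g$ supplies an explicit admissible pair,
\[
u(x)=-\log\E_{\pi_x}\Brack{e^{tg}},\qquad v(x)=-\log\E_{\pi_x}\Brack{e^{-tg}}.
\]
The coefficient of $t^2$ in the resulting inequality says that conditioning on $x$ shrinks the variance of $g(y)$ by a factor $1+m$. Since the expansion is in the scalar $t$, the nonsmoothness of $F$ and the boundary of the domain require no approximation argument.

\paragraph{The inner loop.} Taking $u$ and $v$ to be multiples of a Lipschitz function, up to a constant, shows that the difference $\Delta$ of its values at two independent proposals is sub-Gaussian. The rejection sampler errs only because it clips a randomized Taylor series to $[0,2]$. We compare the term of degree $b$ with $2^{-b}$ and apply the AM--GM inequality. The expected excesses then sum to $\E(e^{|\Delta|}-e^{1/2})_+$, which one exponential moment controls.

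\subsection{Prior work}\label{ssec:prior}

\paragraph{Mixing of proximal samplers.} The Euclidean chain was analyzed in \cite{LST,CCSW}. The mixing proof in \cite{GLLST} establishes self-concordance of $\psi$, derives a Riemannian isoperimetric inequality by localization, and then bounds the conductance. The closest earlier work to ours is \cite{GST}, whose Theorem 1 contains the contraction rate in our Proposition~\ref{prop:mixing}. That theorem assumes a Poincar\'e inequality in the metric $\nabla^2\psi$, which in the present setting is supplied by the Brascamp--Lieb inequality \cite{BrL}. It also covers targets that are not logconcave, which our argument does not. Andrieu and Power \cite{AP} give a general way to transfer Poincar\'e inequalities to Markov chains, by writing the gradient of a conditional expectation as a covariance. Our Lemma~\ref{lem:contract} replaces both stages of this kind of argument: proving a Poincar\'e inequality for the nonsmooth, constrained target, and transferring it to the chain.

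\paragraph{Rejection sampling.} A mixing bound for the exact chain must still be combined with an analysis of the inner loop. That sampler, its unbiased estimator, and the reduction of its error to a clipping error come from \cite{GLL,GLLST}. In \cite{GLLST}, concentration is obtained from the Cram\'er--Rao bound and a log-Sobolev inequality for general norms. The clipping error is then split into low and high degrees, with separate tail estimates for each.\footnote{The high-degree estimate in \cite[Appendix C]{GLLST} uses a dimension-free tail bound on the distance between two proposals. As stated, that bound fails in the Gaussian case on a large domain, where the distance is of order $\sqrt{\eta d}$. Our proof needs no tail bound on this distance.} Here these steps are replaced by Lemma~\ref{lem:conc} and the displays \eqref{eq:amgm} and \eqref{eq:clip}. A different rejection sampler with stochastic queries is studied for Gaussian tilts in \cite{CCDR}.

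\paragraph{Midpoint inequalities.} Lemma~\ref{lem:maurey}, its use for concentration, and the idea of expanding it to obtain a variance bound are due to Maurey \cite{Mau}. Bobkov and Ledoux \cite{BoL} developed the method for general convex potentials and used it to prove the Brascamp--Lieb inequality. The formula $\int\sqrt{\pi_x\pi_{x'}}=e^{-B(x,x')/2}$ is classical for exponential families; see \cite{NB}. Inequality \eqref{eq:linear} below is a midpoint form of the duality in \cite[Lemma 5]{GLLST}, and \eqref{eq:harnack} is an inequality of Harnack type. For Gaussian measure, Harnack and Pr\'ekopa--Leindler inequalities were combined in \cite{NT} to study reverse hypercontractivity.

\section{Preliminaries}\label{sec:prelims}

\paragraph{General notation.} Fix a norm $\norm\cdot$ on $\R^d$ with dual norm $\norm\cdot_*$, and a compact convex set $\xset\subset\R^d$ with nonempty interior. All functions and sets are Borel. We write $s_+:=\max(s,0)$ and $\N:=\{1,2,\ldots\}$.

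\paragraph{Log-Laplace transform.} Fix $\eta>0$ and a function $\vhi:\R^d\to\R$ that is $\eta$-smooth in $\norm\cdot_*$, meaning $\norm{\nabla\vhi(y)-\nabla\vhi(y')}\le\eta\norm{y-y'}_*$. Integrating $\inprod{\nabla\vhi(y+tw)-\nabla\vhi(y-tw)}w$ over $t\in[0,1]$ gives
\begin{equation}\label{eq:smooth}
\vhi(y+w)+\vhi(y-w)\le2\vhi(y)+\eta\norm w_*^2.
\end{equation}
Define $\psi$, $\pi_x$, and $B$ by \eqref{eq:llt} and \eqref{eq:gap}. As in \cite{GLLST}, $\psi$ is assumed finite on $\R^d$. It is convex by H\"older's inequality, and hence continuous.

\paragraph{Probability.} We identify distributions with their densities. The total variation distance is $\tvd\nu\pi:=\frac12\int|\nu-\pi|=\sup_S|\nu(S)-\pi(S)|$, and $\nu$ is \emph{$\beta$-warm} for $\pi$ if $\nu\le\beta\pi$. For $m>0$, a density $\nu$ is \emph{$m$-relatively strongly logconcave} if $\nu\propto\exp(-W-m\psi)\1_\xset$ for some continuous convex $W:\xset\to\R$.

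\begin{fact}[Pr\'ekopa--Leindler, midpoint case \cite{Pre,Lei}]\label{fact:pl}
Let $p,q,r:\R^d\to[0,\infty)$ be bounded with bounded support. If $p(x)q(x')\le r(\frac{x+x'}2)^2$ for all $x,x'\in\R^d$, then $\int p\int q\le(\int r)^2$.
\end{fact}

\section{Properties of the LLT}\label{sec:llt}

We first relate the gap $B$ to each of the two variables $x$ and $y$. We then derive one estimate for each loop of the sampler.

\subsection{Midpoint inequalities}

\begin{lemma}[Maurey's argument]\label{lem:maurey}
Let $\nu$ be $m$-relatively strongly logconcave. If $u,v:\xset\to\R$ are bounded and $u(x)+v(x')\le B(x,x')$ for all $x,x'\in\xset$, then $\E_\nu[e^{mu}]\,\E_\nu[e^{mv}]\le1$.
\end{lemma}
\begin{proof}
Convexity of $W$ and $\xset$ gives $\nu(x)\nu(x')e^{mB(x,x')}\le\nu(\frac{x+x'}2)^2$. Apply Fact~\ref{fact:pl} to $p=e^{mu}\nu$, $q=e^{mv}\nu$, and $r=\nu$, all taken to be zero outside $\xset$.
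\end{proof}

\begin{lemma}[Lower bounds on the gap]\label{lem:gap}
For all $x,x',w\in\R^d$ and all bounded $g:\R^d\to\R$,
\begin{align}
\inprod{x-x'}w-\eta\norm w_*^2&\le B(x,x'),\label{eq:linear}\\
-\log\E_{\pi_x}\Brack{e^g}-\log\E_{\pi_{x'}}\Brack{e^{-g}}&\le B(x,x').\label{eq:harnack}
\end{align}
\end{lemma}
\begin{proof}
Let $\bar x:=\frac{x+x'}2$. By \eqref{eq:llt} and \eqref{eq:smooth}, for every $y$,
\[
\sqrt{\pi_x(y+w)\,\pi_{x'}(y-w)}\ge\pi_{\bar x}(y)\exp\Par{\frac{\inprod{x-x'}w-\eta\norm w_*^2-B(x,x')}2}.
\]
Integrate over $y$. By Cauchy--Schwarz the left side has integral at most $1$, which gives \eqref{eq:linear}. For $w=0$ the left side equals $\sqrt{e^g\pi_x}\sqrt{e^{-g}\pi_{x'}}$, so its integral is also at most $(\E_{\pi_x}[e^g]\,\E_{\pi_{x'}}[e^{-g}])^{1/2}$. This gives \eqref{eq:harnack}.
\end{proof}

\subsection{Concentration and variance contraction}

\begin{lemma}[Concentration]\label{lem:conc}
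Let $\nu$ be $1$-relatively strongly logconcave, and let $f:\xset\to\R$ be $G$-Lipschitz in $\norm\cdot$. For all $\lam\ge0$, we have $\E_\nu[e^{\lam f}]\,\E_\nu[e^{-\lam f}]\le\exp(\eta G^2\lam^2)$.
\end{lemma}
\begin{proof}
Maximizing \eqref{eq:linear} over $\norm w_*=\lam G$ gives, for $x,x'\in\xset$,
\[
B(x,x')\ge\lam G\norm{x-x'}-\eta G^2\lam^2\ge\lam f(x)-\lam f(x')-\eta G^2\lam^2.
\]
Apply Lemma~\ref{lem:maurey} with $m=1$, $u=\lam f-\eta G^2\lam^2$, and $v=-\lam f$.
\end{proof}

\begin{lemma}[Variance contraction]\label{lem:contract}
Let $\nu$ be $m$-relatively strongly logconcave. Draw $x\sim\nu$ and then $y\sim\pi_x$. If $g$ is bounded with $\E[g(y)]=0$, and $h(x):=\E_{\pi_x}[g]$, then
\[
(1+m)\,\E\Brack{h(x)^2}\le\E\Brack{g(y)^2}.
\]
\end{lemma}
\begin{proof}
Let $Z(t):=\E_{x\sim\nu}[(\E_{\pi_x}e^{tg})^{-m}]$. Inequality \eqref{eq:harnack} for $tg$ and Lemma~\ref{lem:maurey} give $Z(t)Z(-t)\le1$. Since $g$ is bounded, as $t\to0$ we have, uniformly in $x$,
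\[
\E_{\pi_x}\Brack{e^{tg}}=1+th(x)+\frac{t^2}2\E_{\pi_x}\Brack{g^2}+O(|t|^3).
\]
Using $(1+s)^{-m}=1-ms+\frac{m(1+m)}2s^2+O(|s|^3)$ and $\E[h(x)]=0$, we obtain
\[
Z(t)=1+\frac{mt^2}2\Par{(1+m)\,\E\Brack{h(x)^2}-\E\Brack{g(y)^2}}+O(|t|^3).
\]
Because $Z(t)Z(-t)\le1$, the coefficient of $t^2$ cannot be positive.
\end{proof}

\section{Proximal LLT sampler}\label{sec:sampling}

The following problem and both algorithms in this section are those of \cite{GLLST}.

\begin{problem}\label{prob:main}
Let $\xset,\vhi,\psi,\eta$ be as in Section~\ref{sec:prelims}, and let $G,\mu>0$. Let $F=\E_{j\sim\ind}[f_j]$ be real-valued on $\xset$, where $\ind$ is a distribution on indices and every $f_j:\xset\to\R$ is convex and $G$-Lipschitz in $\norm\cdot$. The task is to sample from
\[
\pi(x)\propto\exp\Par{-F(x)-\eta\mu\psi(x)}\1_\xset(x).
\]
\end{problem}

The joint density $\hat\pi(x,y):=\pi(x)\pi_x(y)$ has $x$-marginal $\pi$. Under it, $y$ given $x$ has density $\pi_x$, and $x$ given $y$ has density
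\begin{equation}\label{eq:cond}
\pi_y(x)\propto e^{-F(x)}\gamma_y(x),\qquad\text{where}\quad\gamma_y(x)\propto\exp\Par{\inprod xy-(1+\eta\mu)\psi(x)}\1_\xset(x).
\end{equation}
Algorithm~\ref{alg:outer} is the Gibbs sampler for $\hat\pi$. The densities $\pi_x$ and $\gamma_y$ do not involve $F$, so sampling from them costs no queries.

\begin{algorithm}[ht]
\caption{\texttt{AlternateSample}$(x_0,T)$}\label{alg:outer}
\begin{algorithmic}[1]
\For{$k=1,\ldots,T$}
\State Draw $y_k\sim\pi_{x_{k-1}}$
\State Draw $x_k\sim\pi_{y_k}$\label{line:x}
\EndFor
\State \Return $x_T$
\end{algorithmic}
\end{algorithm}

\subsection{Sampling from the $x$-conditional distribution}

Algorithm~\ref{alg:inner} implements Line~\ref{line:x} approximately. All of its random draws are independent. The error parameter it carries in \cite{GLLST} does not affect its steps, and appears only in a requirement on $\eta$.

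\begin{algorithm}[ht]
\caption{\texttt{InnerLoop}$(y)$}\label{alg:inner}
\begin{algorithmic}[1]
\Repeat
\State Draw $x,x'\sim\gamma_y$, and draw $U$ uniformly from $[0,1]$
\State Draw $a\in\N$ with $\Pr[a\ge b]=\frac1{b!}$ for all $b\in\N$
\State Draw $j_{i,b}\sim\ind$ for $1\le i\le b\le a$
\State $\rho\gets1+\sum_{b=1}^a\prod_{i=1}^b\Par{f_{j_{i,b}}(x')-f_{j_{i,b}}(x)}$
\Until{$U\le\rho/2$}
\State \Return $x$
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:inner}
Let $\delta\in(0,1)$ and $\frac1\eta\ge16G^2\log\frac8\delta$. For every $y$, the output of Algorithm~\ref{alg:inner} is within total variation distance $\delta$ of $\pi_y$. In expectation, the algorithm runs at most $4$ rounds and queries at most $4e$ random functions $f_j$, each at two points.
\end{proposition}
\begin{proof}
Consider one round. Write $\Delta_j:=f_j(x')-f_j(x)$, and let $\brho$ be $\rho$ clipped to $[0,2]$. We first bound the clipping error. Using $\sum_{b\ge1}2^{-b}=1$ and then the AM--GM inequality,
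\begin{equation}\label{eq:amgm}
|\rho-\brho|=\Par{|\rho-1|-1}_+
\le\sum_{b=1}^a\Par{\prod_{i=1}^b|\Delta_{j_{i,b}}|-2^{-b}}_+
\le\sum_{b=1}^a\frac1b\sum_{i=1}^b\Par{|\Delta_{j_{i,b}}|^b-2^{-b}}_+.
\end{equation}
Given $a$, each $\Delta_{j_{i,b}}$ has the law of $\Delta:=\Delta_j$ for an independent $j\sim\ind$. Set $\lam:=\frac1{4\eta G^2}\ge1$. The density $\gamma_y$ is $1$-relatively strongly logconcave, so Lemma~\ref{lem:conc}, applied for each fixed $j$, gives $\E e^{\lam|\Delta|}\le\E e^{\lam\Delta}+\E e^{-\lam\Delta}\le2e^{\lam/4}$. Taking expectations in \eqref{eq:amgm},
\begin{equation}\label{eq:clip}
\E|\rho-\brho|\le\sum_{b\ge1}\frac{\E\Par{|\Delta|^b-2^{-b}}_+}{b!}
=\E\Par{e^{|\Delta|}-e^{1/2}}_+
\le\E\,e^{\frac12+\lam(|\Delta|-\frac12)}
\le4e^{-\lam/4}\le\frac\delta2.
\end{equation}
The equality holds because each positive part is nonzero exactly when $|\Delta|>\frac12$. The next step holds because $|\Delta|\le\frac12+\lam(|\Delta|-\frac12)$ on that event.

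We now identify the output law. The $\Delta_j$ are uniformly bounded, so we may sum termwise to get
\[
\E[\rho\mid x,x']=\sum_{b\ge0}\frac{(F(x')-F(x))^b}{b!}=e^{F(x')}e^{-F(x)}.
\]
Hence $\E\rho\ge1$ by Jensen's inequality, and $\E[\rho\1_S(x)]=\pi_y(S)\,\E\rho$ for every $S\subseteq\xset$ by \eqref{eq:cond}. In particular, \eqref{eq:clip} gives $\E\brho\ge\frac12$. Given all draws other than $U$, the round accepts with probability $\brho/2$. The output therefore lies in $S$ with probability $\E[\brho\1_S(x)]/\E\brho$, and
\[
\left|\frac{\E[\brho\1_S(x)]}{\E\brho}-\pi_y(S)\right|
=\frac{\left|\E\Brack{(\brho-\rho)(\1_S(x)-\pi_y(S))}\right|}{\E\brho}\le2\,\E|\rho-\brho|\le\delta.
\]

Finally, the expected number of rounds is $2/\E\brho\le4$. A round draws $\sum_{b\ge1}b/b!=e$ indices in expectation, and whether it is run depends only on earlier rounds. The expected total is thus at most $4e$.
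\end{proof}

\subsection{Analysis of Algorithm~\ref{alg:outer}}

\begin{proposition}\label{prop:mixing}
Let $\nu_k$ be the law of $x_k$ in Algorithm~\ref{alg:outer}, with all draws exact. If $\nu_0$ is $\beta$-warm for $\pi$, then $\tvd{\nu_T}\pi\le\frac12\sqrt\beta\,(1+\eta\mu)^{-T}$.
\end{proposition}
\begin{proof}
All expectations are over $(x,y)\sim\hat\pi$. Let $1+h_k(x)$ and $1+g_k(y)$ be the densities of $x_k$ and $y_k$ relative to the corresponding marginals of $\hat\pi$. By Bayes' rule,
\[
g_k(y)=\E[h_{k-1}(x)\mid y],\qquad h_k(x)=\E[g_k(y)\mid x].
\]
These functions have mean zero, and are bounded because $h_0$ is. Since $\pi$ is $\eta\mu$-relatively strongly logconcave, Lemma~\ref{lem:contract}, the two identities above, and Cauchy--Schwarz give
\[
(1+\eta\mu)\,\E[h_k^2]\le\E[g_k^2]=\E[g_kh_{k-1}]=\E[h_kh_{k-1}]\le\sqrt{\E[h_k^2]\,\E[h_{k-1}^2]}.
\]
So $(\E[h_k^2])^{1/2}$ shrinks by a factor of at least $1+\eta\mu$ in each iteration. To finish, note that $\E[h_0^2]\le\E[(1+h_0)^2]\le\beta$ and $\tvd{\nu_T}\pi=\frac12\E|h_T|\le\frac12(\E[h_T^2])^{1/2}$.
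\end{proof}

The main theorem follows by adding the errors of the two loops.

\begin{theorem}\label{thm:main}
In Problem~\ref{prob:main}, let $\delta\in(0,1)$ and let the law of $x_0$ be $\beta$-warm for $\pi$. Suppose $T\in\N$ satisfies
\begin{equation}\label{eq:params}
T\ge\frac{\log(\beta/\delta)}{\log(1+\eta\mu)}\qquad\text{and}\qquad\frac1\eta\ge16G^2\log\frac{16T}\delta.
\end{equation}
Run Algorithm~\ref{alg:outer} with Algorithm~\ref{alg:inner} in place of Line~\ref{line:x}. Then the law of the output is within total variation distance $\delta$ of $\pi$, and the expected number of random functions $f_j$ queried is at most $4eT$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:mixing}, the exact chain ends within $\frac\delta2$ of $\pi$. By Proposition~\ref{prop:inner} with error parameter $\frac\delta{2T}$, which holds for every $y$, replacing one exact draw by Algorithm~\ref{alg:inner} changes the law of $x_T$ by at most $\frac\delta{2T}$. Replacing the $T$ draws one at a time therefore adds at most $\frac\delta2$. Each call queries at most $4e$ functions in expectation.
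\end{proof}

It remains to match the parameters of \cite[Theorem 1]{GLLST}, which is the case $c=2$ below. In the asymptotic notation we take $\beta\ge e$ and $\delta\le\frac12$, so that the iterated logarithm is bounded away from zero.\footnote{This convention loses nothing. In \cite{GLLST}, calling the inner loop with error parameter $\frac\delta{2T}$ requires $\frac1\eta\ge10^4G^2\log\frac{2T}\delta$. That requirement implies the second condition in \eqref{eq:params} for every $\beta\ge1$ and $\delta\in(0,1)$.}

\begin{corollary}\label{cor:main}
Let $\eta\mu\le1$ and $c\in\{1,2\}$. Theorem~\ref{thm:main} holds with \eqref{eq:params} replaced by the following conditions, for sufficiently large constants:
\[
T=\Theta\Par{\frac1{(\eta\mu)^c}\log\frac\beta\delta},\qquad\frac1\eta=\Omega\Par{G^2\log\frac{\log\beta}{\delta\eta\mu}}.
\]
\end{corollary}
\begin{proof}
The first condition in \eqref{eq:params} follows from $\log(1+\eta\mu)\ge\frac12\eta\mu\ge\frac12(\eta\mu)^c$. For the second, let $L:=\frac{\log\beta}{\delta\eta\mu}\ge2$. Since $\log\frac\beta\delta\le\frac{\log\beta}\delta$, we have $\frac T\delta=O(L^2)$, and so $\log\frac{16T}\delta=O(\log L)$.
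\end{proof}

\section{Conclusion}\label{sec:conclusion}

\paragraph{Role of the assumptions.} The proof shows which hypothesis serves which loop. Mixing uses convexity of $F$ and $\xset$. It does not use smoothness of $\vhi$, since \eqref{eq:harnack} needs only $w=0$. The inner loop uses smoothness of $\vhi$ and the Lipschitz bounds, but not convexity of the $f_j$. Convexity of $\vhi$, which \cite{GLLST} assumes in order to obtain self-concordance, is not used at all.

\paragraph{Dependence on the start.} As in \cite[Theorem 1]{GLLST} and \cite[Theorem 1]{GST}, the iteration count is linear in $\log\beta$. Our argument controls variance rather than entropy, so it does not give the $\log\log\beta$ dependence known in the Euclidean case \cite{LST,CCSW}.

\appendix

\section{Deferred proof from Section~\ref{sec:prelims}}\label{app:pl}

\begin{proof}[Proof of Fact~\ref{fact:pl}]
We follow the standard level-set argument. Let $d=1$. The claim is trivial if $p$ or $q$ vanishes identically, so rescale the three functions to make $\sup p=\sup q=1$. For $s\in(0,1)$, take nonempty compact sets $K\subseteq\{p>s\}$ and $K'\subseteq\{q>s\}$. The set $\{r>s\}$ contains $\frac12(K+\min K')$ and $\frac12(\max K+K')$, which meet in only one point. By inner regularity of Lebesgue measure,
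\[
|\{r>s\}|\ge\tfrac12|\{p>s\}|+\tfrac12|\{q>s\}|.
\]
Integrating over $s\in(0,1)$ gives $\int r\ge\frac12(\int p+\int q)\ge(\int p\int q)^{1/2}$.

For $d>1$ and any $t,t'\in\R$, the slices $p(t,\cdot)$, $q(t',\cdot)$, and $r(\frac{t+t'}2,\cdot)$ satisfy the hypothesis in dimension $d-1$. By induction, the integrals of the slices, as functions of the first coordinate, satisfy the hypothesis in dimension one. The case $d=1$ and Fubini's theorem complete the proof.
\end{proof}

\end{document}
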